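\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathbf{A}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Det}{\mathcal{D}^{\mathrm{et}}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\bpi}{\overline{\pi}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rep}{Rep}
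\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Multivariable $(\varphi,\Gamma)$-modules for arbitrary residue fields]
{Multivariable $(\varphi,\Gamma)$-modules and $p$-adic Representations of Products of Galois Groups:\\ The Case of Arbitrary Residue Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider finitely many complete discretely valued fields of characteristic $0$ with arbitrary residue fields of characteristic $p$. We prove that continuous representations of the product of their absolute Galois groups on finitely generated $\Zp$-modules are equivalent to continuous \'etale multivariable $(\varphi,\Gamma)$-modules. All these modules are overconvergent, and they compute Galois cohomology. Continuity is automatic exactly when every residue field has a finite $p$-basis. This extends a theorem of Ray, Wei and Z\'abr\'adi, which treats $\Fp$-coefficients and finitely generated residue fields.
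\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Fontaine \cite{Fo} translated the $p$-adic representations of the Galois group of a $p$-adic field into semilinear algebra over a ring of Laurent series. Two complements make this translation useful in $p$-adic Hodge theory: the resulting $(\varphi,\Gamma)$-modules are overconvergent \cite{CC}, and they compute Galois cohomology \cite{He}. Z\'abr\'adi \cite{Za} found that a power of $\Gal(\overline{\mathbb{Q}}_p/\Qp)$ has a similar description, with one variable and one partial Frobenius for each factor. Fields that come from geometry, such as completed function fields of $p$-adic varieties and higher local fields, have infinite and usually imperfect residue fields. Our aim is to prove the multivariable equivalence and both complements with no condition on the residue fields.

\subsection{Ray, Wei and Z\'abr\'adi's work \cite{RWZ}}
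Let $\Delta$ be a nonempty finite set. For $\alpha\in\Delta$, let $L_\alpha$ be a complete discretely valued field of mixed characteristic $(0,p)$ with residue field $k_\alpha$. Write $\cG_{L,\Delta}$ for the product of the absolute Galois groups of the $L_\alpha$, and $G_{L,\Delta}$ for the product of the Galois groups of their Kummer towers (Section \ref{sec2}). The second group and the partial Frobenii $\varphi_\alpha$ act on a Laurent series ring $E_{L,\Delta}$ in $|\Delta|$ variables, a completed tensor product of fields of norms.

The main theorem of \cite{RWZ} states that $\Rep_{\Fp}(\cG_{L,\Delta})$ is equivalent to the category of \'etale $(\varphi_\Delta,G_{L,\Delta})$-modules over $E_{L,\Delta}$, provided that each $k_\alpha$ is \emph{finitely generated over $\Fp$}. The case of $p$-adic coefficients is left open there. Finite generation serves to make $\bigotimes_{\Fp}k_\alpha$ noetherian. This property already fails for two copies of $\overline{\mathbb{F}}_p$ or of $\Fp((u))$.

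\subsection{Carter, Kedlaya and Z\'abr\'adi's work \cite{CKZ} and related work}
For finite extensions of $\Qp$, the $p$-adic equivalence, overconvergence and the comparison of cohomology are proved in \cite{CKZ}, after the case of $\Qp$ in \cite{Za,PZ}. The proof in \cite{CKZ} passes through an equivalence for finite projective modules over perfectoid coefficient rings, which rests on Drinfeld's lemma for diamonds. That equivalence is the closest precedent for our Theorem \ref{thm:triv}. Marquis \cite{Ma} adapted the method to Lubin--Tate towers and to representations with torsion, again for finite residue fields.

For a single field whose residue field has a finite $p$-basis, the equivalence is due to Andreatta \cite{An} and Scholl \cite{Sc}, overconvergence to Andreatta and Brinon \cite{AB}, and a complex computing cohomology is given by Morita \cite{Mo}. See \cite{DMY} for recent results on overconvergence over smooth affinoids.

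\subsection{Our work in this paper}
We allow the $k_\alpha$ to be arbitrary, so their $p$-bases may be infinite. In Section \ref{sec3} we lift $E_{L,\Delta}$ to a $p$-adically complete ring $\A_{L,\Delta}$ and define its overconvergent subring $\A_{L,\Delta}^\dagger$. Our main result (Theorem \ref{thm:main}) gives equivalences
$$
\Rep_{\Zp}(\cG_{L,\Delta})\ \simeq\ \Det(\varphi_\Delta,G_{L,\Delta},\A_{L,\Delta})\ \simeq\ \Det(\varphi_\Delta,G_{L,\Delta},\A^\dagger_{L,\Delta})
$$
between continuous representations on finitely generated $\Zp$-modules and continuous \'etale modules. The modules are only assumed to be finitely generated, although the rings need not be noetherian. Inverting $p$ gives the statement for $\Qp$-representations. We also prove the following.
\begin{enumerate}
\item[i)] The variables can be separated: the matrices of $\varphi_\alpha$ and of $G_{L_\alpha}$ can be taken to involve only the variable indexed by $\alpha$ (Corollary \ref{cor:sep}).
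\item[ii)] The continuity condition can be omitted if and only if $[k_\alpha:k_\alpha^p]<\infty$ for all $\alpha$ (Proposition \ref{prop:cont}). The statement of \cite{RWZ} has no continuity condition, so this is its exact range of validity.
\item[iii)] The modules over $\A_{L,\Delta}$ compute the cohomology of $\cG_{L,\Delta}$ (Theorem \ref{thm:coh}).
\end{enumerate}

The proofs use neither the results of \cite{RWZ} nor Drinfeld's lemma for diamonds. As in \cite{Za}, we remove one variable at a time. Our induction keeps the residue field of the removed variable as a discrete factor, and it needs only one nonzero solution of the Frobenius equations at each stage. Noetherianity is replaced by the fact that the coefficient rings in characteristic $p$ have no nontrivial ideal stable under the partial Frobenii. As in \cite{PZ}, overconvergence is reduced to one variable. We know of no earlier proof of the one-variable statement for infinite $p$-bases, and we give one in Section \ref{sec4}.

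\section{Kummer Towers}\label{sec2}

Let $L$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ has characteristic $p$. By Cohen's structure theorem, $L$ is finite over a complete subfield $K$ with uniformizer $p$ and residue field $k$. Fix lifts $t_i\in\cO_K$ $(i\in I)$ of a $p$-basis of $k$, and compatible systems of $p$-power roots of unity and of each $t_i$. Put
$$
K_\infty=K(\mu_{p^\infty},t_i^{1/p^\infty}\mid i\in I),\qquad L_\infty=LK_\infty,
$$
$$
\cG_L=\Gal(\overline K/L),\qquad \cH_L=\Gal(\overline K/L_\infty),\qquad G_L=\cG_L/\cH_L .
$$
Notation with a subscript $L$ will be used for every finite extension of $K$.

The completion of $K(t_i^{1/p^\infty}\mid i\in I)$ is $W(k^{\rm perf})[1/p]$, and the $t_i$ are Teichm\"uller elements in it. So $\widehat K_\infty$ is the completed cyclotomic extension of this field, and is perfectoid. Let $\tE_K\subset\tE$ be the tilts of $\widehat K_\infty$ and of the completion of $\overline K$. The chosen roots define $\varepsilon,t_i^\flat\in\tE_K$. Put $\bpi=\varepsilon-1$ and normalize the valuation $v$ of $\tE$ by $v(\bpi)=1$. Valuation rings are indicated by a superscript $+$.

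The field $\tE_K$ is the completed perfection of $E_K=k((\bpi))$, where the $p$-basis of $k$ is identified with $(t_i^\flat)$. Let $E^\sep$ be the separable closure of $E_K$ in $\tE$. Tilting \cite[Theorem 3.7]{Sz} gives $\cH_K=\Gal(E^\sep/E_K)$. We put $E_L=(E^\sep)^{\cH_L}$; for finite $I$ this is the field of norms of \cite{An,Sc}. The formulas
$$
g(\varepsilon)=\varepsilon^{\chi(g)},\qquad g(t_i^\flat)=\varepsilon^{b_i(g)}t_i^\flat
$$
identify $G_K$ with $\Zp^I\rtimes\Zp^\times$, by a comparison of degrees, and $G_L$ with an open subgroup. For $s\ge1$ let $G(s)\subset G_K$ be the subgroup on which $\chi-1$ and all $b_i$ are divisible by $p^s$. By compactness, every open subgroup contains some $G(s)$.

Write $\tA,\tA^+,\tA_K,\tA_K^+$ for the Witt vectors of $\tE,\tE^+,\tE_K,\tE_K^+$, with Frobenius $\varphi$, and let $\pi=[\varepsilon]-1$. Using $\cO_K\subset W(k^{\rm perf})\subset\tA_K^+$, we define
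$$
\A_K^+=\cO_K\llbracket\pi\rrbracket\subset\tA_K^+,\qquad \A_K=\A_K^+[1/\pi]^{\wedge}_p\subset\tA_K .
$$
Put $t_0^\flat=\varepsilon$. For a finitely supported $\nu\colon I\sqcup\{0\}\to\mathbb{Z}[1/p]$ let $t^\nu=\prod_i(t_i^\flat)^{\nu_i}$. Let $\mathcal N$ be the set of those $\nu$ with values in $[0,1)$.

\begin{lemma}\label{lem:pr}
The ring $\A_K^+$ is stable under $\varphi$ and $G_K$, and
\begin{equation}\label{eq:holder}
v(ga-a)\ge v(a)+p^s-1\qquad(a\in E_K,\ g\in G(s)).
\end{equation}
Moreover, $\tA_K^+$ is the $(p,\pi)$-adic completion of $\bigoplus_{\nu\in\mathcal N}\A_K^+[t^\nu]$. The projection to the summand $\nu=0$ extends to an $\A_K$-linear $G_K$-equivariant map $\pr\colon\tA_K\to\A_K$.
\end{lemma}

\begin{proof}
We use the standard lifting property of a $p$-basis (see \cite[\S1]{BM}). If $\mathfrak b$ is a nilpotent ideal of a ring $B$ in which $p$ is nilpotent, then a homomorphism $\cO_K\to B/\mathfrak b$ lifts uniquely to $B$ once lifts of the images of the $t_i$ are prescribed.

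Thus $\cO_K$ has a Frobenius lift with $t_i\mapsto t_i^p$, and it agrees with $\varphi$ by uniqueness. Likewise, for $g\in G_K$ there is a map $\cO_K\to\A_K^+$ which is the identity modulo $\pi$ and sends $t_i$ to $(1+\pi)^{b_i(g)}t_i$. It agrees with $g$ on the $t_i$ and modulo the kernel of Fontaine's map $\theta$. As $\tA^+$ is $(p,\ker\theta)$-adically separated, it equals $g|_{\cO_K}$. This proves stability. An element of $G(s)$ fixes $\bpi$ and the $t_i^\flat$ modulo $\bpi^{p^s}$, so by uniqueness it acts trivially on $E_K^+/\bpi^{p^s}$. This gives \eqref{eq:holder}.

The $t^\nu$ with $\nu\in\mathcal N$ form a $k$-basis of $\tE_K^+/\bpi=k^{\rm perf}[\varepsilon^{1/p^\infty}]/(\varepsilon-1)$. The decomposition follows, since $(p,\pi)$ is a regular sequence in both complete rings. Finally, $G_K$ permutes the summands and preserves the one with $\nu=0$.
\end{proof}

Let $\A^\ur$ be the $p$-adic completion of the maximal unramified extension of $\A_K$ in $\tA$, and let $\A_L=(\A^\ur)^{\cH_L}$. For a profinite group $\cG$, let $\Rep_{\Zp}(\cG)$ be the category of continuous representations on finitely generated $\Zp$-modules. Fontaine's theory \cite[A1.2]{Fo} applies to every field of characteristic $p$. It shows that $\DD_L(V)=(\A^\ur\otimes_{\Zp}V)^{\cH_L}$ is an exact functor of $V\in\Rep_{\Zp}(\cG_L)$, that $\varphi(\DD_L(V))$ generates $\DD_L(V)$, and that
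\begin{equation}\label{eq:fontaine}
\A^\ur\otimes_{\A_L}\DD_L(V)=\A^\ur\otimes_{\Zp}V .
\end{equation}
We also use Lang's theorem in the form given there. A finite dimensional vector space over a separably closed field of characteristic $p$, with a Frobenius-semilinear operator whose linearization is bijective, has a basis of fixed vectors.

\section{Multivariable $(\varphi,\Gamma)$-modules}\label{sec3}

\subsection{Laurent series rings in characteristic $p$}\label{sec3.1}
Our induction requires a slightly larger class of rings than the $E_{L,\Delta}$. Let $S\subseteq\Delta$. For $\alpha\in S$, let $F_\alpha\cong\kappa_\alpha((X_\alpha))$ be a complete discretely valued field of characteristic $p$. For $\alpha\notin S$, let $F_\alpha=\kappa_\alpha$ be any field of characteristic $p$, with the trivial valuation. Let $\mathfrak m_\alpha$ be the maximal ideal of $F_\alpha^+$. Put $\kappa_\Delta=\bigotimes_{\Fp}\kappa_\alpha$, $X_S=\prod_{\alpha\in S}X_\alpha$ and
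$$
F_\Delta^+=\varprojlim_n\bigotimes_{\alpha\in\Delta,\,\Fp}F_\alpha^+/\mathfrak m_\alpha^n\cong\kappa_\Delta\llbracket X_\alpha\mid\alpha\in S\rrbracket,\qquad F_\Delta=F_\Delta^+[X_S^{-1}].
$$
The Frobenius of $F_\alpha$ induces an endomorphism $\varphi_\alpha$ of $F_\Delta$, and $\varphi=\prod_\alpha\varphi_\alpha$ is the absolute Frobenius.

If the $F'_\alpha/F_\alpha$ are finite separable extensions, then $F_\alpha'^+$ is finite free over $F_\alpha^+$. Hence $F'_\Delta=F_\Delta\otimes_{\bigotimes F_\alpha}\bigotimes F'_\alpha$ is finite free over $F_\Delta$. Let $F_\Delta^\sep$ be the union of the rings $F'_\Delta$, formed inside fixed separable closures. For $S=\Delta$ and $F_\alpha=E_{L_\alpha}$ we write $E_{L,\Delta}$ and $E_\Delta^\sep$.

\subsection{Laurent series rings in characteristic $0$}\label{sec3.2}
Apply Section \ref{sec2} to each $L_\alpha$, and let $\cG_{L,\Delta}$, $\cH_{L,\Delta}$, $G_{L,\Delta}$ be the products of the corresponding groups. Let $\cO_\Delta$ be the $p$-adic completion of $\bigotimes_{\Zp}\cO_{K_\alpha}$, let $\pi_\Delta=\prod_\alpha\pi_\alpha$, and put
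$$
\A_{K,\Delta}^+=\varprojlim_n\bigotimes_{\alpha\in\Delta,\,\Zp}\A_{K_\alpha}^+/(p^n,\pi_\alpha^n)=\cO_\Delta\llbracket\pi_\alpha\mid\alpha\in\Delta\rrbracket,
$$
$$
\A_{K,\Delta}=\A_{K,\Delta}^+[\pi_\Delta^{-1}]^\wedge_p,\qquad
\A_{L,\Delta}=\A_{K,\Delta}\otimes_{\bigotimes\A_{K_\alpha}}\textstyle\bigotimes\A_{L_\alpha}.
$$
The ring $\A_{L,\Delta}$ is finite free over $\A_{K,\Delta}$, is $p$-adically complete and $p$-torsion free, and reduces to $E_{L,\Delta}$ modulo $p$. It carries commuting actions of the $\varphi_\alpha$ and of $G_{L,\Delta}$. We again put $\varphi=\prod_\alpha\varphi_\alpha$.

The symbol $L'$ will denote a family of finite Galois extensions $L'_\alpha/L_\alpha$. By the normal basis theorem in each factor,
\begin{equation}\label{eq:normal}
\A_{L',\Delta}\ \text{is free of rank one over the group ring}\ \A_{L,\Delta}[\cH_{L,\Delta}/\cH_{L',\Delta}].
\end{equation}
Let $\A_\Delta^\ur$ be the $p$-adic completion of $\bigcup_{L'}\A_{L',\Delta}$. It is $p$-torsion free, $\A_\Delta^\ur/p=E_\Delta^\sep$, and $(\A_\Delta^\ur/p^n)^{\cH_{L,\Delta}}=\A_{L,\Delta}/p^n$.

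To define overconvergent elements, let $(B,B^+,\varpi)$ be one of
$$
(\tA,\tA^+,\pi),\qquad(\tA_K,\tA_K^+,\pi),\qquad(\A_K,\A_K^+,\pi),\qquad(\A_{K,\Delta},\A_{K,\Delta}^+,\pi_\Delta).
$$
For integers $r\ge1$ consider the subrings
$$
B_r=\Big\{\sum_{j\ge0}p^j\varpi^{-rj}b_j\ \Big|\ b_j\in B^+\Big\},\qquad B^\dagger=\bigcup_rB_r[1/\varpi].
$$
From $B^+\cap pB=pB^+$ we obtain, by induction on $m$,
\begin{equation}\label{eq:Br}
B_r\cap p^mB=p^m\varpi^{-rm}B_r .
\end{equation}
It follows that $B_r$ is $p$-adically closed in $B$ and that $B^\dagger/p^n=B/p^n$. Every element of $pB^\dagger$ lies in some $p\varpi^{-r}B_r$, so $p$ belongs to the Jacobson radical of $B^\dagger$. In particular $\tA^\dagger$ is local with maximal ideal $(p)$. Successive approximation with \eqref{eq:Br} also gives $B\cap\tA_r=B_r$ for $B=\A_K$ and $B=\tA_K$.

The Galois action preserves each $\varpi^{a}B_r$, because it multiplies $\varpi$ by units of $B^+$. Since $\varphi(\pi)/\pi^p\in1+p\pi^{-p}\mathbb{Z}[\pi]$, the operators $\varphi$ and $\varphi_\alpha$ map $\varpi^{-a}B_r$ into $\varpi^{-pa}B_{pr}$ for $a\ge0$.

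Finally, put $\A_L^\dagger=\A_L\cap\tA^\dagger$. Let $\A_{L,\Delta}^\dagger$ be the subring of $\A_{L,\Delta}$ generated by $\A_{K,\Delta}^\dagger$ and the $\A_{L_\alpha}^\dagger$.

\subsection{\'Etale $(\varphi_\Delta,G_{L,\Delta})$-modules}\label{sec3.3}
Let $R$ be one of the multivariable rings above. A \emph{$\varphi_\Delta$-module} is any $R$-module $D$ with commuting semilinear operators $\varphi_\alpha$. We write $D^{\varphi_\Delta}$ for the common fixed vectors, and $\Phi^\bullet(D)$ for the cohomological Koszul complex of the operators $\varphi_\alpha-1$. We call $D$ \emph{\'etale} if it is finitely generated and all the linearizations $\varphi_\alpha^*D\to D$ are bijective. We call it \emph{trivial} if it has a finite basis contained in $D^{\varphi_\Delta}$. An \emph{\'etale $(\varphi_\Delta,G_{L,\Delta})$-module} over $E_{L,\Delta}$, $\A_{L,\Delta}$ or $\A_{L,\Delta}^\dagger$ is an \'etale $\varphi_\Delta$-module with a semilinear action of $G_{L,\Delta}$ commuting with the $\varphi_\alpha$.

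Let $\mathfrak a=(\pi_\alpha\mid\alpha\in\Delta)\subset\A_{K,\Delta}^+$, let $M$ be an $\A_{K,\Delta}/p^n$-module, and let $Z$ be a profinite set. A map $f\colon Z\to M$ is \emph{continuous} if it takes values in a finitely generated $\A_{K,\Delta}^+$-submodule $M_0$ and is locally constant modulo $\mathfrak a^jM_0$ for every $j$. Let $C(Z,M)$ be the group of such maps. Continuity is preserved by linear, bilinear and $\varphi_\alpha$-semilinear maps. A semilinear group action on $M$ is \emph{continuous} if all its orbit maps are. An \'etale $(\varphi_\Delta,G_{L,\Delta})$-module $D$ is \emph{continuous} if the action on every $D/p^nD$ is. In one variable this is the usual condition for the weak topology. The category of continuous \'etale modules over $R$ is denoted by $\Det(\varphi_\Delta,G_{L,\Delta},R)$, or by $\Det(R)$ for short.

The action of $\cG_{L,\Delta}$ on $\A_{L',\Delta}/p^n$ is continuous. Indeed, in one variable the intersection $(\A_{L'}/p^n)\cap(\tA^+/p^n)$ is finitely generated over $\A_K^+$, as it has a finite filtration whose graded pieces embed in $E_{L'}^+$. Also, the action on $\tA^+/(p^n,\pi^j)$ has open stabilizers. This gives continuity on $\A_{L'_\alpha}/p^n$, and shows that stabilizers in $\A_{K,\Delta}^+/(p^n,\mathfrak a^j)$ are open. The assertion follows by taking sums of products.

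If the action on $M$ is continuous and $f\in C(Z,M)$, then $(g,z)\mapsto gf(z)$ is continuous. To see this, choose one submodule $M_1$ witnessing continuity for the orbits of generators of $M_0$, and note that $g(\mathfrak a^jM_0)\subseteq\mathfrak a^jM_1$ for all $g$.

\section{Projectivity and Integrality Properties}\label{sec4}

\subsection{Stable ideals and projectivity}
We work in the setting of Section \ref{sec3.1}. For $\alpha\in S$, let $\overline F_{\Delta,\alpha}$ be the ring attached to the family in which $F_\alpha$ is replaced by the trivially valued field $\kappa_\alpha$. It is the quotient of $F_\Delta^+[X_{S\setminus\{\alpha\}}^{-1}]$ by $X_\alpha$, compatibly with all $\varphi_\beta$. The next lemma plays the role that the study of Galois-stable ideals has in \cite{Za,RWZ}.

\begin{lemma}\label{lem:simple}
A nonzero ideal $\mathfrak b$ of $F_\Delta$ which is stable under all $\varphi_\alpha$ is the unit ideal. In particular, $F_\Delta$ is reduced and the $\varphi_\alpha$ are injective.
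\end{lemma}

\begin{proof}
Suppose first that $S=\emptyset$. An element $0\ne f\in\mathfrak b$ lies in $\bigotimes W_\alpha$ for some finite $\Fp$-subspaces $W_\alpha\subset\kappa_\alpha$. Choose linear forms $\lambda_\alpha\colon W_\alpha\to\Fp$ with $(\bigotimes\lambda_\alpha)(f)=1$. On $W_\alpha$, the form $\lambda_\alpha$ is a scalar multiple of the additive polynomial $\prod_{u\in\ker\lambda_\alpha}(T-u)$. So it is given by an operator $\sum_jc_j\varphi_\alpha^j$ with $c_j\in\kappa_\alpha$. Such operators preserve $\mathfrak b$, whence $1\in\mathfrak b$.

We continue by induction on $|S|$. For $\alpha\in S$, the image of $\mathfrak b\cap F_\Delta^+[X_{S\setminus\{\alpha\}}^{-1}]$ in $\overline F_{\Delta,\alpha}$ is a stable ideal. It is nonzero since $X_\alpha$ is a unit of $F_\Delta$, so it contains $1$. Hence there is an integer $c\ge0$ with $X_{S\setminus\{\alpha\}}^c\in X_\alpha F_\Delta^++\mathfrak b$ for all $\alpha\in S$. Applying $\varphi_\alpha^m$ and multiplying by $X_\alpha^c$ gives $X_S^c\in X_\alpha^{p^m}F_\Delta^++\mathfrak b$. The product of these relations is
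$$
X_S^{c|S|}\in X_S^{p^m}F_\Delta^++\mathfrak b .
$$
For $p^m>c|S|$ we find in $\mathfrak b$ an element of $X_S^{c|S|}(1+X_SF_\Delta^+)$, which is a unit. The last assertion follows because the nilradical and the kernels of the $\varphi_\alpha$ are stable.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $D$ be a finitely generated $\varphi_\Delta$-module over $F_\Delta$ which is generated by $\varphi_\alpha(D)$ for each $\alpha$. Then $D$ is \'etale and projective of constant rank.
\end{lemma}

\begin{proof}
The surjection $\varphi_\alpha^*D\to D$ gives $\varphi_\alpha(\Fit_iD)\subseteq\Fit_i(\varphi_\alpha^*D)\subseteq\Fit_iD$ for the Fitting ideals. By Lemma \ref{lem:simple} there is an $r$ with $\Fit_{r-1}D=0$ and $\Fit_rD=F_\Delta$. Over any ring, a finitely generated module with this property is locally free of rank $r$ \cite[Tag 07ZD]{St}. A surjection between projective modules of rank $r$ is bijective.
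\end{proof}

\subsection{Two estimates}

\begin{lemma}\label{lem:reg}
Let $B$ be $\tA$ or $\A_{K,\Delta}$. If $x\in B^d$ satisfies $\varphi(x)=Px$ with $P\in\Mat_d(B^\dagger)$, then $x\in(B^\dagger)^d$.
\end{lemma}

\begin{proof}
Say $P\in\varpi^{-c}\Mat_d(B_r)$ with $c\ge0$. Since $B_r$ is closed, it suffices to prove by induction on $m$ that $x\in\varpi^{-c}B_r^d+p^mB^d$. Write $x=y+\lambda z$ with $y\in\varpi^{-c}B_r^d$, $z\in B^d$ and $\lambda=p^m\varpi^{-c-rm}$. By \eqref{eq:Br},
$$
\varphi(\lambda)\varphi(z)-\lambda Pz=Py-\varphi(y)\in\varpi^{-pc}B_{pr}^d\cap p^mB^d=p^m\varpi^{-p(c+rm)}B_{pr}^d .
$$
Divide by $p^m\varpi^{-p(c+rm)}$ and reduce modulo $p$. We find that $\varphi(\bar z)-P'\bar z$ has entries in $B^+/p$, where $P'=\varpi^{(p-1)(c+rm)}\bar P$ also has entries in $B^+/p$. Now $\varphi$ multiplies $v$, respectively each $\pi_\alpha$-adic order, by $p$. So $\bar z$ has no pole, that is, $\bar z\in(B^+/p)^d$. This completes the induction.
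\end{proof}

For the rest of this section we work with one field. Let $W$ be a continuous finite dimensional $\Fp$-representation of $\cG_K$. Extend $v$ to $\tE\otimes W$ by taking the minimum over the coordinates in a basis of $W$. Then $v$ is $\cG_K$-invariant and $v\circ\varphi=pv$. The valuation of a matrix is the minimum of the valuations of its entries. Let $\mathcal T$ be the kernel of $\pr\colon\tE_K\to E_K$.

\begin{lemma}\label{lem:est}
There is a constant $c$ with the following property. For every $z\in\mathcal T\otimes_{E_K}\DD_K(W)\subset\tE\otimes W$ there is a $g\in G_K$ with $v(gz-z)\le v(z)+c$.
\end{lemma}

\begin{proof}
Put $D=\DD_K(W)$. Let $e$ be a matrix whose columns form a basis of $D$, and write $\varphi(e)=eP$ with $P\in\GL_d(E_K)$. For $g\in G(s)$, acting on the columns as elements of $D$, the matrix $\delta=ge-e$ satisfies
$$
\delta P=\varphi(\delta)-(ge)(gP-P).
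$$
By \eqref{eq:holder}, $v(\delta)\ge\min(pv(\delta),p^s)-c_1$ with $c_1$ independent of $s$ and $g$. For large $s$, continuity of the action gives $(p-1)v(\delta)>c_1$, and therefore $v(\delta)\ge p^s-c_1$. Using \eqref{eq:holder} again, we get $v(gy-y)\ge v(y)+p^s-c_2$ for all $y\in D$, with $c_2$ independent of $s$ and $g$. We fix $s$ so large that
\begin{equation}\label{eq:small}
v(gy-y)>v(y)+p^{s-1}\qquad(0\ne y\in D,\ g\in G(s)).
\end{equation}

By Lemma \ref{lem:pr}, $\mathcal T\otimes D$ is the completed direct sum of the $t^\nu D$ with $0\ne\nu\in\mathcal N$. Moreover, $v(\sum t^\nu y_\nu)$ differs from $\min v(y_\nu)$ by at most a constant $c_3$. Attach to $\nu$ the least $n\ge1$ such that $p^n\nu$ is integral, and the nonzero vector $\mu\equiv p^n\nu\pmod p$ with entries in $\{0,\dots,p-1\}$. Since $\varphi(D)$ generates $D$, the closed span of the summands with given $(n,\mu)$ is
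$$
D_{n,\mu}=t^{\mu/p^n}\varphi^{1-n}(D).
$$
For $g\in G(s)$ put $a=(\chi(g)-1)\mu_0+\sum_{i\in I}b_i(g)\mu_i\in p^s\Zp$. Then
$$
(g-1)\big(t^{\mu/p^n}\varphi^{1-n}(y)\big)=t^{\mu/p^n}\varphi^{1-n}\big(\varepsilon^{a/p}gy-y\big).
$$
So $G(s)$ preserves every $D_{n,\mu}$. Given $(n,\mu)$, we can choose $g\in G(s)$ with $a\in p^s\Zp^\times$. Then $v(\varepsilon^{a/p}-1)=p^{s-1}$, and by \eqref{eq:small} the operator $g-1$ raises valuations on $D_{n,\mu}$ by exactly $p^{s-n}$.

Now choose $(n,\mu)$ such that the component $z_{n,\mu}$ of $z$ has $v(z_{n,\mu})\le v(z)$, and choose $g$ accordingly. Then $v(gz-z)\le v(gz_{n,\mu}-z_{n,\mu})+2c_3\le v(z)+p^s+2c_3$.
\end{proof}

\subsection{Overconvergence in one variable}
We follow the plan of \cite{Ke}: first treat the perfect ring, then descend by an estimate modulo $p$ of the kind that goes back to \cite{CC}. For the descent we normalize a basis by means of $\pr$ and bound it directly. This needs only Lemma \ref{lem:est}, in which $g$ may depend on $z$, so it is insensitive to the size of $I$.

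\begin{theorem}\label{thm:oc}
Let $V\in\Rep_{\Zp}(\cG_L)$. Every element of $\DD_L(V)/p$ lifts to $\DD_L(V)\cap(\tA^\dagger\otimes_{\Zp}V)$.
\end{theorem}

\begin{proof}
As $\tA^\dagger/p^n=\tA/p^n$, membership in $\tA^\dagger\otimes V$ can be tested modulo the torsion of $V$. So we may assume that $V$ is free. The restriction of $\Ind_{\cG_L}^{\cG_K}V$ to $\cH_K$ has $\Ind_{\cH_L}^{\cH_K}V$ as a direct summand. Hence evaluation at $1$ induces a surjection $\DD_K(\Ind_{\cG_L}^{\cG_K}V)\to\DD_L(V)$, and we may assume that $L=K$.

Let $V$ be given by $\rho\colon\cG_K\to\GL_d(\Zp)$. By \eqref{eq:fontaine}, a basis of $\DD_K(V)$ is the set of columns of a matrix $e_0\in\GL_d(\A^\ur)$. Since $\A_K^\dagger$ surjects onto $E_K$, it suffices to find such a matrix with entries in $\tA^\dagger$. Put $B=\tA_K$.

\smallskip
{\bf Step 1}. \emph{There is a matrix $e\in e_0(1+p\Mat_d(B))$ which lies in $\GL_d(\tA^\dagger)$.}
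Let $\bar P$ be the reduction of $e_0^{-1}\varphi(e_0)$. Choose an integer $a\ge0$ with $v(\bar P^{\pm1})\ge-a$. Suppose that $e\in e_0(1+p\Mat_d(B))$ satisfies
$$
e^{-1}\varphi(e)=P+p^mY,\qquad P\in\pi^{-3a-1}\Mat_d(B^+),\quad Y\in\Mat_d(B),
$$
as $e_0$ does for $m=1$. Replacing $e$ by $e(1+p^mZ)$ changes $\bar Y$ into $\bar Y-\bar Z\bar P+\bar P\varphi(\bar Z)$. For $\bar Z=-\varphi^{-1}(\bar P^{-1}\bar Y)$ the result is $\varphi^{-1}(\bar P^{-1}\bar Y)\bar P$, whose valuation is at least $(v(\bar Y)-a)/p-a$. After finitely many such changes $v(\bar Y)\ge-3a-1$, and we can pass from $m$ to $m+1$. In the $p$-adic limit we get $e^{-1}\varphi(e)\in\pi^{-3a-1}\Mat_d(B^+)$. Lemma \ref{lem:reg}, applied to the rows, shows that $e$ has entries in $\tA^\dagger$. It is invertible over this local ring.

\smallskip
{\bf Step 2}. \emph{We normalize a basis of $\DD_K(V)$.}
The matrices $M_g=e^{-1}\rho(g)g(e)\in\GL_d(B)$ depend only on the image of $g$ in $G_K$. By Step 1 there are $c_0,r_0\ge1$ with $M_g\in\pi^{-c_0}\Mat_d(B_{r_0})$ for all $g$. Write $M_g=M'_g+M''_g$ with $M'_g=\pr(M_g)$. The reduction $\bar M_g$ has entries in $E_K$, so \eqref{eq:Br} gives
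$$
M'_g\in\pi^{-c_0}\Mat_d(B_{r_0}),\qquad M''_g\in p\pi^{-c_0-r_0}\Mat_d(B_{r_0}).
$$
Put $U_0=e^{-1}e_0$ and $U=U_0\pr(U_0)^{-1}$. The columns of $eU$ form a basis of $\DD_K(V)$, and $U=1+Z$ with $Z\in p\Mat_d(B)$ and $\pr(Z)=0$. We have $M_gg(U)=UN_g$ for some $N_g\in\GL_d(\A_K)$. Applying $\pr$ gives $N_g=M'_g+\pr(M''_gg(Z))$. Substituting this back, we obtain
\begin{equation}\label{eq:Z}
M'_gg(Z)-ZM'_g=-M''_g-M''_gg(Z)+(1+Z)\pr(M''_gg(Z)).
\end{equation}

\smallskip
{\bf Step 3}. \emph{The matrix $Z$ is overconvergent.}
Apply Lemma \ref{lem:est} to $W=\End(V/p)$. For $\bar z\in\Mat_d(\mathcal T)$, the element $\bar e\bar z\bar e^{-1}$ lies in $\mathcal T\otimes\DD_K(W)$, and $g$ sends it to $\bar e\bar M_gg(\bar z)\bar M_g^{-1}\bar e^{-1}$. The matrices $\bar M_g^{\pm1}$ are uniformly bounded. So there is an integer $c\ge0$ with
\begin{equation}\label{eq:apriori}
v(\bar z)\ge\inf_{g\in G_K}v\big(\bar M_gg(\bar z)-\bar z\bar M_g\big)-c\qquad(\bar z\in\Mat_d(\mathcal T)).
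\end{equation}
Put $r=c_0+r_0+c$. We construct $z_j\in\Mat_d(B^+)$ with $\pr(z_j)=0$ and $Z=\sum_{j\ge1}p^j\pi^{-rj}z_j$.

Let $m\ge1$ and suppose that $Z=Z_0+p^mz$ with $Z_0=\sum_{j=1}^{m-1}p^j\pi^{-rj}z_j$. Then $\pr(z)=0$. Set
$$
\mathcal M=\pi^{-r(m-1)-c_0-r_0}\Mat_d(B^+)+p^{m+1}\Mat_d(B).
$$
Since $p$ divides $M''_g$, we may replace $Z$ by $Z_0$ on the right side of \eqref{eq:Z} without changing it modulo $p^{m+1}$. It then lies in $p\pi^{-c_0-r_0}\Mat_d(B_r)\subseteq\mathcal M$. The matrix $M'_gg(Z_0)-Z_0M'_g$ is a sum of terms in $p^{i+j}\pi^{-c_0-r_0i-rj}\Mat_d(B^+)$ with $j\le m-1$. If $i+j\le m$, then $r_0i+rj\le r_0+r(m-1)$, so this matrix lies in $\mathcal M$ too. Thus $p^m(M'_gg(z)-zM'_g)\in\mathcal M$, which gives
$$
v\big(\bar M_gg(\bar z)-\bar z\bar M_g\big)\ge-rm+c\qquad\text{for all } g.
$$
By \eqref{eq:apriori}, $v(\bar z)\ge-rm$. We obtain $z_m$ by lifting $\bpi^{rm}\bar z$ to $\Mat_d(B^+)$ and applying $1-\pr$. Hence $Z\in\Mat_d(B_r)$, and $eU$ has entries in $\tA^\dagger$.
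\end{proof}

\begin{corollary}\label{cor:dagger}
The ring $\A_{L,\Delta}^\dagger$ has a basis over $\A_{K,\Delta}^\dagger$ which is also a basis of $\A_{L,\Delta}$ over $\A_{K,\Delta}$. In particular $\A_{L,\Delta}^\dagger/p^n=\A_{L,\Delta}/p^n$, and $p$ lies in the Jacobson radical of $\A_{L,\Delta}^\dagger$.
\end{corollary}

\begin{proof}
By taking products of bases we reduce to one variable. Theorem \ref{thm:oc} for $V=\Zp$ gives a basis $(x_j)$ of $\A_L$ over $\A_K$ contained in $\A_L^\dagger$. The square matrix $(h(x_j))$, with $h\in\cH_K/\cH_L$, is invertible modulo $p$ by separability. So it is invertible over $\tA^\dagger$. Therefore the coordinates of any element of $\A_L^\dagger$ lie in $\A_K\cap\tA^\dagger=\A_K^\dagger$.
\end{proof}

\section{Trivializing $\varphi_\Delta$-modules in characteristic $p$}\label{sec5}

We return to the rings $F_\Delta$ of Section \ref{sec3.1}. Whenever $\alpha\in\Delta$ is fixed, we write $\tau=\varphi_\alpha$ and $\sigma=\prod_{\beta\ne\alpha}\varphi_\beta$, so that $\varphi=\sigma\tau$.

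\subsection{Invariants of the partial Frobenii}

\begin{lemma}\label{lem:koszul}
For every $\Fp$-vector space $W$, the natural map
$$
W\otimes\bigotimes_{\alpha\in\Delta}F_\alpha\longrightarrow(W\otimes\kappa_\Delta)\llbracket X_\alpha\mid\alpha\in S\rrbracket[X_S^{-1}]
$$
induces a quasi-isomorphism on $\Phi^\bullet$. The complex $\Phi^\bullet(F_\Delta^\sep)$ is a resolution of $\Fp$.
\end{lemma}

\begin{proof}
Sort the monomials according to the set $S'\subseteq S$ of variables that occur with positive exponent. This splits both sides into finitely many summands, each stable under all $\varphi_\beta$. If $\alpha\in S'$, then $1-\varphi_\alpha$ has the inverse $\sum_{j\ge0}\varphi_\alpha^j$ on the summand indexed by $S'$, whose Koszul complex is therefore acyclic. For $S'=\emptyset$ both summands equal $(W\otimes\kappa_\Delta)[X_\alpha^{-1}\mid\alpha\in S]$. This proves the first assertion.

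Passing to the limit, $\Phi^\bullet(F_\Delta^\sep)$ is quasi-isomorphic to the tensor product over $\Fp$ of the complexes $F_\alpha^\sep\xrightarrow{\varphi_\alpha-1}F_\alpha^\sep$. Each of them resolves $\Fp$.
\end{proof}

\begin{lemma}\label{lem:indep}
For every $\varphi_\Delta$-module $M$ over $F_\Delta^\sep$, the map $F_\Delta^\sep\otimes_{\Fp}M^{\varphi_\Delta}\to M$ is injective.
\end{lemma}

\begin{proof}
Otherwise, take a shortest nontrivial relation $\sum_{i=1}^ra_im_i=0$ between $\Fp$-independent fixed vectors. The first coefficients of all relations between $m_1,\dots,m_r$ form a nonzero stable ideal. By Lemma \ref{lem:simple} for a suitable $F'_\Delta$, we may take $a_1=1$. Applying the $\varphi_\alpha-1$ and using minimality, we see that all $a_i$ are fixed. They lie in $\Fp$ by Lemma \ref{lem:koszul}, a contradiction.
\end{proof}

\subsection{The case of trivially valued fields}
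The next statement is a form of Drinfeld's lemma \cite{Dr}. We include a proof, since we need it for arbitrary fields.

\begin{proposition}\label{prop:drinfeld}
If $S=\emptyset$ and $D$ is an \'etale $\varphi_\Delta$-module over $F_\Delta=\kappa_\Delta$, then $M=F_\Delta^\sep\otimes_{F_\Delta}D$ is trivial.
\end{proposition}

\begin{proof}
Let $(d_i)$ be a finite set of generators of $D$, and fix $\alpha$. We claim that the $\tau^m(d_i)$, $m\ge0$, span a finite dimensional $\kappa_\alpha$-space.

For each $\beta$, express the $\varphi_\beta(d_i)$ in terms of the $d_i$ and conversely. The coefficients lie in $R^0=\bigotimes\kappa_\beta^0$ for some finitely generated subfields $\kappa_\beta^0$. Each $\kappa_\beta^0$ is finite separable over a purely transcendental extension $\kappa_\beta^1$ of $\Fp$, so $\kappa_\beta^0=\kappa_\beta^1(\kappa_\beta^0)^p$. By Lemma \ref{lem:proj}, $\sum R^0d_i$ is \'etale over $\bigotimes\kappa_\beta^1$, and the $d_i$ are part of a finite set of generators. So it suffices to prove the claim when all $\kappa_\beta$ are rational function fields in finitely many variables.

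Let $T$ be the list of the variables of the $\kappa_\beta$ with $\beta\ne\alpha$. Then $\kappa_\Delta$ is a localization of $\kappa_\alpha[T]$ at elements of $\Fp[T]$. By Lemma \ref{lem:proj} the dual $D^\vee$ is an \'etale $\varphi_\Delta$-module, and the pairing is equivariant. Let $(\ell_j)$ be a finite set of generators of $D^\vee$. Write $\varphi(d_i)=\sum A_{ii'}d_{i'}$ and $\sigma(\ell_j)=\sum\ell_{j'}A'_{j'j}$. The matrices $C_m=(\langle\tau^md_i,\ell_j\rangle)_{i,j}$ satisfy
$$
\sigma(C_{m+1})=\tau^m(A)\,C_m\,A'.
$$
Let $q\in\Fp[T]$ be a common denominator of $A$, $A'$ and $C_0$, and put
$$
\mathcal P_n=\{f/q^n\mid f\in\kappa_\alpha[T],\ \deg f\le n(1+\deg q)\}.
$$
These are increasing, $\tau$-stable, finite dimensional $\kappa_\alpha$-spaces, and $\mathcal P_n\mathcal P_{n'}\subseteq\mathcal P_{n+n'}$. Since $\sigma$ is the substitution $T\mapsto T^p$, the condition $\sigma(x)\in\mathcal P_{pn}$ implies $x\in\mathcal P_n$. Choose $n$ such that $A$, $A'$ and $C_0$ have entries in $\mathcal P_n$. If $C_m$ has entries in $\mathcal P_{2n}$, then $\sigma(C_{m+1})$ has entries in $\mathcal P_{4n}\subseteq\mathcal P_{2pn}$. By induction all $C_m$ have entries in $\mathcal P_{2n}$. The $\ell_j$ separate the elements of $D$, so the claim follows.

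For general fields $\kappa_\beta$, the claim shows that $M$ is a union of finite dimensional $\varphi_\alpha$-stable $\kappa_\alpha^\sep$-subspaces. The linearization of $\varphi_\alpha$ over $\kappa_\alpha^\sep$ is the same map as its linearization over $\bigotimes\kappa_\beta^\sep$, so it is injective. By Lang's theorem, every $\varphi_\alpha$-stable $\kappa_\alpha^\sep$-subspace of $M$ is spanned by vectors fixed by $\varphi_\alpha$. Apply this to $M$ and a first index $\alpha_1$, then to $M^{\varphi_{\alpha_1}=1}$ and a second index, and so on. We find that $M^{\varphi_\Delta}$ generates $M$, and we conclude by Lemma \ref{lem:indep}.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:triv}
For every \'etale $\varphi_\Delta$-module $D$ over $F_\Delta$, the module $F_\Delta^\sep\otimes_{F_\Delta}D$ is trivial.
\end{theorem}

\begin{proof}
We argue by induction on $|S|$, starting from Proposition \ref{prop:drinfeld}, and for fixed $S$ by induction on the rank of $D$. We may assume that $D\ne0$, and we may replace the $F_\beta$ by finite separable extensions. Fix $\alpha\in S$ and put $X=X_\alpha$, $Y=X_{S\setminus\{\alpha\}}$, $R=F_\Delta$ and $\bar R=\overline F_{\Delta,\alpha}$. Thus
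$$
R=\bar R^+\llbracket X\rrbracket[(XY)^{-1}]\subseteq\bar R((X)).
$$
If $N$ is any $\varphi_\Delta$-module over $\bar R$, then $N((X))$ is a $\varphi_\Delta$-module over $R$. Here each $\varphi_\beta$ acts on the coefficients, and $\tau$ also replaces $X$ by $X^p$.

\smallskip
{\bf Step 1}. \emph{We find one solution for the absolute Frobenius.}
Choose a homomorphism $\iota\colon\bar R\to\Omega$ to an algebraically closed field. It induces $\iota\colon R\to\Omega((X))$. By Lemma \ref{lem:proj} and Lang's theorem, the $\iota$-linear maps $h_0\colon D\to\Omega((X))^\sep$ with $h_0(\varphi d)=h_0(d)^p$ form a nonzero finite dimensional $\Fp$-space. The wild inertia group of $\Omega((X))$ is a pro-$p$ group, so it fixes some $h_0\ne0$. The image of this map lies in $\Omega((X^{1/e}))$ for some $e$ prime to $p$. After replacing $F_\alpha$ by $\kappa_\alpha((X^{1/e}))$, we may assume that $h_0$ takes values in $\Omega((X))$.

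Fix a column $\mathbf d=(d_i)$ of generators of $D$. There is an integer $c\ge1$ such that
\begin{equation}\label{eq:mat}
\psi(\mathbf d)=A_\psi\mathbf d,\qquad\mathbf d=A'_\psi\,\psi(\mathbf d)\qquad(\psi=\sigma,\tau,\varphi)
\end{equation}
for some matrices $A_\psi,A'_\psi$ with entries in $(XY)^{-c}\bar R^+\llbracket X\rrbracket$.

\smallskip
{\bf Step 2}. \emph{We make the solution equivariant for all partial Frobenii.}
For $\bm\in\mathbb N^\Delta$ put $\varphi^\bm=\prod_\beta\varphi_\beta^{m_\beta}$. Let $Q$ be the group of all families $(q_\bm)_{\bm\in\mathbb N^\Delta}$ in $\Omega$. It is a $\varphi_\Delta$-module over $\bar R$ for
$$
(aq)_\bm=\iota(\varphi^\bm a)q_\bm,\qquad(\varphi_\beta q)_\bm=q_{\bm+\mathbf e_\beta},
$$
where $\mathbf e_\beta$ is the standard basis vector.

Let $n\ge0$. Any $d\in D$ can be written as $\sum a_i\sigma^n(d_i)$, and then
$$
h_0(\tau^nd)=\sum\iota(\tau^na_i)\,h_0(d_i)^{p^n}\in\Omega((X^{p^n})).
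$$
So we can define series $h_\bm(d)\in\Omega((X))$ by
$$
h_\bm(d)\big(X^{p^{m_\alpha}}\big)=h_0(\varphi^\bm d).
$$
They satisfy $h_\bm(\varphi d)=h_\bm(d)^p$, and $h_\bm(ad)=\big(\sum_j\iota(\varphi^\bm a_j)X^j\big)h_\bm(d)$ for $a=\sum_ja_jX^j\in R$. Let $\mu$ be the least $X$-adic order of the $h_\bm(d_i)$. Then \eqref{eq:mat} gives $p\mu\ge\mu-c$, so $\mu\ge-c$ for every $\bm$. The $h_\bm$ therefore assemble into a nonzero $R$-linear map $h\colon D\to Q((X))$. It commutes with all $\varphi_\beta$, because
$$
h_\bm(\varphi_\beta d)=h_{\bm+\mathbf e_\beta}(d)\quad(\beta\ne\alpha),\qquad h_\bm(\tau d)=h_{\bm+\mathbf e_\alpha}(d)(X^p).
$$

\smallskip
{\bf Step 3}. \emph{The coefficients of $h$ span an \'etale module over $\bar R$.}
Let $N_j\subseteq Q$ be the $\bar R$-span of the coefficients of degree at most $j$ of the $h(d_i)$. It is finitely generated. Put $N=\bigcup_jN_j$, so that $h(D)\subseteq N((X))$. For each $\beta$, the module $N$ is stable under $\varphi_\beta$ and is generated by $\varphi_\beta(N)$, since the same holds for $D$. We first show that $N$ is generically finitely generated, as for the $F$-finite modules of \cite{Ly}.

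The relation $\mathbf d=A'_\varphi\varphi(\mathbf d)$ gives $N_j\subseteq\bar R\varphi(N_{\lfloor(j+c)/p\rfloor})$. In particular,
\begin{equation}\label{eq:N}
N_c\subseteq\bar R\varphi(N_c),\qquad N_j\subseteq\bar R\varphi(N_{j-1})\quad(j>c).
\end{equation}
Let $\mathfrak p$ be a minimal prime of the reduced ring $\bar R$, so that $\bar R_{\mathfrak p}$ is a field. The operator $\varphi$ is semilinear for the absolute Frobenius, so it extends to all localizations of $N$. Hence $\dim(\bar R\varphi(N_c))_{\mathfrak p}\le\dim(N_c)_{\mathfrak p}$, and the first inclusion in \eqref{eq:N} is an equality at $\mathfrak p$. Both modules are finitely generated, so it is an equality after inverting some $f\notin\mathfrak p$. The second inclusion and induction on $j$ now give $N[1/f]=N_c[1/f]$.

Let $\Sigma$ be the set of all $f\in\bar R$ such that $N[1/f]$ is finitely generated over $\bar R[1/f]$. We have just found a nonzero element of $\Sigma$. This set is stable under each $\varphi_\beta$, since $N[1/\varphi_\beta(f)]$ is a quotient of a base change of $N[1/f]$. By Lemma \ref{lem:simple}, $\Sigma$ generates the unit ideal. So $N$ is finitely generated, and it is \'etale by Lemma \ref{lem:proj}.

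By the induction on $|S|$, the module $\bar R^\sep\otimes_{\bar R}N$ is trivial. One of the coordinates in a fixed basis is a nonzero morphism of $\varphi_\Delta$-modules $N\to\bar R^\sep$. Its image lies in the ring $\bar R'$ attached to some finite separable extensions $\kappa'_\alpha/\kappa_\alpha$ and $F'_\beta/F_\beta$ $(\beta\ne\alpha)$. Composing with $h$, we obtain a nonzero morphism $h'\colon D\to\bar R'((X))$.

\smallskip
{\bf Step 4}. \emph{The image of $h'$ lies in $R'=\bar R'^+\llbracket X\rrbracket[(XY)^{-1}]$.}
For $\beta\in S\setminus\{\alpha\}$, let $v_\beta$ be the order on $\bar R'$ with respect to a uniformizer of $F'_\beta$, scaled so that $v_\beta(X_\beta)=1$. Let $w(a)$ be the maximum of $0$ and the numbers $-v_\beta(a)$. Then
$$
w(a+b)\le\max(w(a),w(b)),\quad w(ab)\le w(a)+w(b),\quad w(\tau a)=w(a),\quad w(\sigma a)=p\,w(a),
$$
where the equalities use the injectivity in Lemma \ref{lem:simple}. For $j\ge0$, let $u(j)$ be the maximum of $w$ on the coefficients of degree at most $j$ of the $h'(d_i)$. The relations $\mathbf d=A'_\tau\tau(\mathbf d)$ and $\sigma(\mathbf d)=A_\sigma\mathbf d$ give, respectively,
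$$
u(j)\le u\big(\lfloor(j+c)/p\rfloor\big)+c,\qquad p\,u(j)\le u(j+c)+c .
$$
By the first inequality $u(j)\le u(j-1)+c$ for $j>c$, so $u$ grows at most linearly. Iterating the second gives $u(j)\le p^{-n}u(j+nc)+c$. Letting $n\to\infty$, we find $u(j)\le c$ for all $j$. Thus all coefficients lie in $Y^{-c}\bar R'^+$, as required.

\smallskip
{\bf Step 5}. \emph{We conclude by induction on the rank.}
The ring $R'$ is $F'_\Delta$, with $F'_\alpha=\kappa'_\alpha((X))$. The morphism $R'\otimes_RD\to R'$ induced by $h'$ is surjective by Lemma \ref{lem:simple}. It splits as a map of modules, so its kernel $D_1$ is \'etale of smaller rank. By induction $F_\Delta^\sep\otimes_{R'}D_1$ is trivial. Let $y\in R'\otimes_RD$ lift $1$. Then $(\varphi_\beta y-y)_\beta$ is a $1$-cocycle of $\Phi^\bullet(F_\Delta^\sep\otimes_{R'}D_1)$, and it is a coboundary by Lemma \ref{lem:koszul}. So $1$ has a fixed lift in $F_\Delta^\sep\otimes_RD$, and this module is trivial.
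\end{proof}

\section{The equivalence of categories for $p$-adic representations}\label{sec6}

\subsection{The functor $\DD$}
For $V\in\Rep_{\Zp}(\cG_{L,\Delta})$, with action $\rho$, put
$$
\DD(V)=(\A_\Delta^\ur\otimes_{\Zp}V)^{\cH_{L,\Delta}} .
$$
Let $\Lambda_\alpha\subseteq\End_{\Zp}(V)$ be the $\Zp$-subalgebra generated by $\rho(\cG_{L_\alpha})$. These algebras are finite over $\Zp$ and commute with each other.

\begin{proposition}\label{prop:D}
We have $\A_\Delta^\ur\otimes_{\A_{L,\Delta}}\DD(V)=\A_\Delta^\ur\otimes_{\Zp}V$ and $\DD(V)/p^n=\DD(V/p^n)$. There is an isomorphism of modules $\DD(V)\cong\A_{L,\Delta}\otimes_{\Zp}V$ under which $\varphi_\alpha$ and $g\in G_{L_\alpha}$ act as $P_\alpha\circ(\varphi_\alpha\otimes1)$ and $M_g\circ(g\otimes1)$, with
$$
P_\alpha,\ M_g\in(\A_{L_\alpha}^\dagger\otimes_{\Zp}\Lambda_\alpha)^\times .
$$
In particular $\DD(V)$ is \'etale, and it is the base change of an \'etale $(\varphi_\Delta,G_{L,\Delta})$-module over $\A_{L,\Delta}^\dagger$.
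\end{proposition}

\begin{proof}
Fix $\alpha$ and use the one-variable rings of $L_\alpha$. Let $\cG_{L_\alpha}$ act on $\Lambda_\alpha$ by left multiplication. By \eqref{eq:fontaine}, $\DD_{L_\alpha}(\Lambda_\alpha)/p$ is an $E_{L_\alpha}$-form of the vector space $E^\sep\otimes\Lambda_\alpha/p$. It is Zariski dense because $E_{L_\alpha}$ is infinite, so it contains a unit of this algebra. By Theorem \ref{thm:oc}, this unit lifts to
$$
U_\alpha\in\DD_{L_\alpha}(\Lambda_\alpha)\cap(\tA^\dagger\otimes\Lambda_\alpha).
$$
The element $U_\alpha$ is invertible in $\A^\ur\otimes\Lambda_\alpha$ and in $\tA^\dagger\otimes\Lambda_\alpha$, as these algebras are finite over local rings with maximal ideal $(p)$. Letting the Galois group act on the first tensor factor only, we have $\rho(h)h(U_\alpha)=U_\alpha$ for $h\in\cH_{L_\alpha}$. Hence the elements
$$
P_\alpha=U_\alpha^{-1}\varphi(U_\alpha),\qquad M_g=U_\alpha^{-1}\rho(g)g(U_\alpha)\quad(g\in\cG_{L_\alpha})
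$$
are fixed by $\cH_{L_\alpha}$, and $M_h=1$ for $h\in\cH_{L_\alpha}$. They and their inverses lie in $(\A_{L_\alpha}\otimes\Lambda_\alpha)\cap(\tA^\dagger\otimes\Lambda_\alpha)$. This intersection is $\A_{L_\alpha}^\dagger\otimes\Lambda_\alpha$, by Corollary \ref{cor:dagger} for the torsion summands of $\Lambda_\alpha$ and by definition for the free ones.

The $U_\alpha$ define commuting automorphisms of $\A_\Delta^\ur\otimes V$; let $U$ be their product. For $\beta\ne\alpha$, the automorphism $U_\beta$ commutes with $\varphi_\alpha$ and with $\cG_{L_\alpha}$. Therefore
$$
U^{-1}(\varphi_\alpha\otimes1)U=P_\alpha\circ(\varphi_\alpha\otimes1),\qquad U^{-1}(g\otimes\rho(g))U=M_g\circ(g\otimes1).
$$
Taking $g\in\cH_{L_\alpha}$, we get $\DD(V)=U(\A_{L,\Delta}\otimes V)$ and $\DD(V/p^n)=U(\A_{L,\Delta}\otimes V/p^n)$. All assertions follow, the last one by considering $U(\A_{L,\Delta}^\dagger\otimes V)$.
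\end{proof}

\subsection{The functor $\VV$}
For an \'etale $(\varphi_\Delta,G_{L,\Delta})$-module $D$ over $\A_{L,\Delta}$, put
$$
\VV(D)=(\A_\Delta^\ur\otimes_{\A_{L,\Delta}}D)^{\varphi_\Delta},
$$
with the diagonal action of $\cG_{L,\Delta}$. Lemma \ref{lem:koszul} and d\'evissage give $(\A_\Delta^\ur/p^n)^{\varphi_\Delta}=\mathbb Z/p^n$. So Proposition \ref{prop:D} shows that
\begin{equation}\label{eq:VD}
\VV(\DD(V))=V .
\end{equation}

\begin{lemma}\label{lem:tors}
Let $D$ be an \'etale $(\varphi_\Delta,G_{L,\Delta})$-module killed by a power of $p$, not assumed continuous. Then $V=\VV(D)$ is finite. For all large $L'$, the group $\cH_{L',\Delta}$ acts trivially on $V$ and
\begin{equation}\label{eq:finite}
\A_{L',\Delta}\otimes_{\Zp}V=\A_{L',\Delta}\otimes_{\A_{L,\Delta}}D .
\end{equation}
The module $D$ is continuous if and only if $V$ is, and in that case $D=\DD(V)$.
\end{lemma}

\begin{proof}
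The quotients $p^jD/p^{j+1}D$ are \'etale over $E_{L,\Delta}$ by Lemma \ref{lem:proj}. By flatness and Theorem \ref{thm:triv}, the module $M=\A_\Delta^\ur\otimes D=\varinjlim\A_{L',\Delta}\otimes D$ has a finite filtration whose graded pieces are trivial over $E_\Delta^\sep$. By Lemma \ref{lem:koszul}, the Koszul complexes of all steps of the filtration are acyclic in positive degrees, so taking fixed vectors is exact on them. Hence $V$ is finite, and $\A_\Delta^\ur\otimes V=M$ by the five lemma. Choose $L'$ with $V\subseteq\A_{L',\Delta}\otimes D$. Then $\cH_{L',\Delta}$ fixes $V$, and \eqref{eq:finite} holds by faithful flatness.

Let $M'$ be the module in \eqref{eq:finite}. By \eqref{eq:normal}, $D=M'^{\cH_{L,\Delta}}$, and this is a direct summand of $M'$ as an $\A_{L,\Delta}$-module. If $V$ is continuous, then so are $M'$ and $D$, and $D=\DD(V)$.

Conversely, if $D$ is continuous, then so is $M'$. As $M'$ is a finite direct sum of modules of the form $\A_{K,\Delta}/p^n$, its finitely generated $\A_{K,\Delta}^+$-submodules are $\mathfrak a$-adically separated. The orbit map of an element of $V$ takes finitely many values, so it is locally constant.
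\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $L_\alpha$ $(\alpha\in\Delta)$ be arbitrary complete discretely valued fields of mixed characteristic $(0,p)$.
\begin{enumerate}
\item[(i)] The functors $\DD$ and $\VV$ are quasi-inverse equivalences, compatible with tensor products, between $\Rep_{\Zp}(\cG_{L,\Delta})$ and $\Det(\varphi_\Delta,G_{L,\Delta},\A_{L,\Delta})$. They identify $\Rep_{\Fp}(\cG_{L,\Delta})$ with $\Det(\varphi_\Delta,G_{L,\Delta},E_{L,\Delta})$.
\item[(ii)] Base change from $\Det(\varphi_\Delta,G_{L,\Delta},\A_{L,\Delta}^\dagger)$ to $\Det(\varphi_\Delta,G_{L,\Delta},\A_{L,\Delta})$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1}. \emph{Full faithfulness of $\DD$, and the torsion case.}
By Proposition \ref{prop:D}, \eqref{eq:VD} and Lemma \ref{lem:tors}, $\DD(V)$ is continuous and \'etale. A morphism $\DD(V_1)\to\DD(V_2)$ extends to a map $\A_\Delta^\ur\otimes V_1\to\A_\Delta^\ur\otimes V_2$. This map sends $V_1$ to $V_2$ and is determined by that restriction. So $\DD$ is fully faithful. By Lemma \ref{lem:tors}, it is an equivalence on objects killed by any given power of $p$. In particular, all objects of $\Det(E_{L,\Delta})$ are free modules.

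\smallskip
{\bf Step 2}. \emph{Let $R$ be $\A_{L,\Delta}$ or $\A_{L,\Delta}^\dagger$. As a module, every $D\in\Det(R)$ is the direct sum of a free module and a module killed by a power of $p$.}
We use the $p$-adic d\'evissage, as in \cite{Ma}. Each $p^nD/p^{n+1}D$ is an equivariant quotient of $D/pD$. So it belongs to $\Det(E_{L,\Delta})$ by Lemma \ref{lem:proj}, and it is free by Step 1. The ranks are nonincreasing, so they equal a constant $r$ from some $n$ on.

Since $p$ lies in the Jacobson radical of $R$, a lift of a basis of $p^nD/p^{n+1}D$ gives a surjection $R^r\to p^nD$. On each $p$-adic graded piece this is a surjection of free modules of rank $r$, hence a bijection. So the kernel lies in $\bigcap_jp^jR^r=0$. Thus $p^nD$ is free, and the map $p^n\colon D\to p^nD$ splits.

\smallskip
{\bf Step 3}. \emph{Proof of} (i).
Let $D\in\Det(\A_{L,\Delta})$ and $V_n=\VV(D/p^n)$. Step 1 and Proposition \ref{prop:D} give $V_{n+1}/p^n=V_n$. Hence $V=\varprojlim V_n$ belongs to $\Rep_{\Zp}(\cG_{L,\Delta})$ and $V/p^n=V_n$. Both $D$ and $\DD(V)$ are $p$-adically complete by Step 2, so $D=\varprojlim\DD(V_n)=\DD(V)$. Finally, the first equality of Proposition \ref{prop:D} gives $\VV(\DD(V_1)\otimes\DD(V_2))=V_1\otimes V_2$.

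\smallskip
{\bf Step 4}. \emph{Proof of} (ii).
Base change does not alter the quotients $D/p^nD$, so it preserves and reflects continuity. It is essentially surjective by (i) and Proposition \ref{prop:D}.

Let $D_1,D_2\in\Det(\A_{L,\Delta}^\dagger)$, and let $D_i^{\rm fr}$ be their quotients by $p$-power torsion. By Step 2 and Corollary \ref{cor:dagger}, $D_i$ embeds in $\A_{L,\Delta}\otimes D_i$, and it is the full preimage of $D_i^{\rm fr}\subseteq\A_{L,\Delta}\otimes D_i^{\rm fr}$. To show that a morphism of the base changes maps $D_1$ to $D_2$, we may therefore assume that both modules are free.

Such a morphism is a $\varphi$-fixed element of $\A_{K,\Delta}\otimes_{\A_{K,\Delta}^\dagger}H$, where $H=\Hom_{\A_{L,\Delta}^\dagger}(D_1,D_2)$. Over $\A_{K,\Delta}^\dagger$, the module $H$ is finite free and is generated by $\varphi(H)$. Indeed, the latter holds modulo $p$ because the $E_{L_\alpha}/E_{K_\alpha}$ are separable, and Nakayama's lemma applies. So the coordinates $x$ of a fixed element satisfy $\varphi(x)=Px$ for a matrix $P$ over $\A_{K,\Delta}^\dagger$. By Lemma \ref{lem:reg}, the element lies in $H$.
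\end{proof}

\begin{corollary}\label{cor:sep}
Let $R$ be $\A_{L,\Delta}$ or $\A_{L,\Delta}^\dagger$.
\begin{enumerate}
\item[(i)] Every $p$-torsion free object of $\Det(R)$ has a basis in which, for every $\alpha$, the matrices of $\varphi_\alpha$ and of all $g\in G_{L_\alpha}$ have entries in $\A_{L_\alpha}^\dagger$. The same holds for $\Det(E_{L,\Delta})$, with entries in $E_{L_\alpha}$.
\item[(ii)] The category of continuous finite dimensional $\Qp$-representations of $\cG_{L,\Delta}$ is equivalent to the category of $(\varphi_\Delta,G_{L,\Delta})$-modules over $R[1/p]$ of the form $D[1/p]$ with $D\in\Det(R)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{thm:main} and Proposition \ref{prop:D}. For (ii), every representation has a stable lattice by compactness. So both categories are obtained from those of Theorem \ref{thm:main} by inverting $p$ in the groups of morphisms.
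\end{proof}

\subsection{The continuity condition}

\begin{proposition}\label{prop:cont}
If every $k_\alpha$ has a finite $p$-basis, then all \'etale $(\varphi_\Delta,G_{L,\Delta})$-modules over $E_{L,\Delta}$, $\A_{L,\Delta}$ and $\A_{L,\Delta}^\dagger$ are continuous. Otherwise, there is an \'etale $(\varphi_\Delta,G_{L,\Delta})$-module over $E_{L,\Delta}$ which is not in the essential image of $\DD$.
\end{proposition}

\begin{proof}
Suppose that all index sets $I_\alpha$ are finite. We may assume that $D$ is killed by a power of $p$. With $L'$ as in Lemma \ref{lem:tors}, the open subgroup $\cG_{L',\Delta}$ acts on the finite group $\VV(D)$ through $G_{L',\Delta}$. This is an open subgroup of $\prod_\alpha(\Zp^{I_\alpha}\rtimes\Zp^\times)$. For each $n\ge1$, its $n$-th powers generate an open subgroup as an abstract group. So $\VV(D)$ is continuous, and hence so is $D$.

Suppose that some $I_\alpha$ is infinite. The reduction of $(b_i)$ modulo $p$ is a homomorphism from $\{g\in G_{L_\alpha}\mid\chi(g)\equiv1\bmod p\}$ onto an open subgroup $W$ of $\Fp^{I_\alpha}$. The finitely supported vectors in $W$ form a proper dense subspace; choose a hyperplane containing it. Its preimage $N$ has finite index in $G_{L_\alpha}$ and is not open. Then $D=E_{L,\Delta}\otimes_{\Fp}\Fp[G_{L_\alpha}/N]$ is \'etale, and $\VV(D)=\Fp[G_{L_\alpha}/N]$ is not continuous. We conclude by \eqref{eq:VD}.
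\end{proof}

\subsection{Galois cohomology}
Write $G=G_{L,\Delta}$. For $D\in\Det(\A_{L,\Delta})$, let $C^\bullet(G,D)$ be the complex of continuous homogeneous cochains, with terms $\varprojlim_nC(G^{q+1},D/p^n)^G$. By the last paragraph of Section \ref{sec3.3}, these terms can be identified with $\varprojlim_nC(G^q,D/p^n)$ in the usual way. Let $\Phi C^\bullet(G,D)$ be the total complex of $\Phi^\bullet(C^\bullet(G,D))$. It is the analogue of Herr's complex \cite{He} in our setting; compare \cite{PZ,CKZ}.

\begin{theorem}\label{thm:coh}
For $V\in\Rep_{\Zp}(\cG_{L,\Delta})$ and $i\ge0$, there are natural isomorphisms
$$
H^i_{\rm cont}(\cG_{L,\Delta},V)\cong H^i\big(\Phi C^\bullet(G_{L,\Delta},\DD(V))\big).
$$
\end{theorem}

\begin{proof}
For a profinite set $Z$ and a finite abelian $p$-group $W$, we have
\begin{equation}\label{eq:CZ}
C(Z,\A_{K,\Delta}\otimes W)=C(Z,\cO_\Delta\otimes W)\llbracket\pi_\alpha\mid\alpha\in\Delta\rrbracket[\pi_\Delta^{-1}],
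\end{equation}
with locally constant functions on the right. Hence $W\mapsto C(Z,\A_{L',\Delta}\otimes W)$ is exact.

Put $D=\DD(V)$, and assume first that $V$ is finite. For large $L'$ put $G'=\cG_{L,\Delta}/\cH_{L',\Delta}$, and let $M'$ be the module in \eqref{eq:finite}. The kernel $H'$ of $G'\to G$ is finite. Consider the double complex
$$
C^{a,b}=C(G^{a+1}\times G'^{\,b+1},M')^{G'}.
$$
For fixed $b$ it resolves $C^b(G',M')$. A contracting homotopy inserts the image of $g'_0$ as the first argument in $G$. For fixed $a$ it resolves $C(G^{a+1},M')^{G'}=C^a(G,D)$. Indeed, \eqref{eq:normal} provides $e\in\A_{L',\Delta}$ with $\sum_{h\in H'}h(e)=1$, and a contracting homotopy is
$$
(sf)(g_0,\dots,g_a;g'_0,\dots,g'_{b-1})=\sum_{\gamma\in G',\ \gamma\mapsto g_0}\gamma(e)\,f(g_0,\dots,g_a;\gamma,g'_0,\dots,g'_{b-1}).
$$
It preserves continuity because $G'\to G$ has a continuous section. The two augmentations commute with the $\varphi_\alpha$. So $\Phi C^\bullet(G,D)$ and $\Phi C^\bullet(G',M')$ are linked by quasi-isomorphisms which are natural in $V$ and $L'$.

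We claim that $C^\bullet(G',V)\to\Phi C^\bullet(G',M')$ becomes a quasi-isomorphism in the direct limit over $L'$. It suffices to prove this for the maps
$$
C(G'^q,V)\longrightarrow\Phi^\bullet\big(C(G'^q,\A_{L',\Delta}\otimes V)\big),
$$
which depend only on the abelian group $V$. By exactness we may take $V=\Fp$. Apply Lemma \ref{lem:koszul} with $W=C(G'^q,\Fp)$. It shows that the natural map from $C(G'^q,\Fp)\otimes\Phi^\bullet(\bigotimes_\alpha E_{L'_\alpha})$ to the right side is a quasi-isomorphism. In the limit the second factor resolves $\Fp$, which proves the claim. Since $\varinjlim C^\bullet(G',V)=C^\bullet(\cG_{L,\Delta},V)$, the theorem follows for finite $V$.

In general, apply these natural quasi-isomorphisms to the $V/p^n$ and take the derived inverse limit. The transition maps of $C^\bullet(\cG_{L,\Delta},V/p^n)$ are surjective. So are those of $\Phi C^\bullet(G,D/p^n)$, by \eqref{eq:CZ} and Proposition \ref{prop:D}. Hence the derived limits at both ends are the ordinary limits, and the theorem follows.
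\end{proof}

\end{document}
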